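\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\newcommand{\cO}{\mathcal O}
\newcommand{\w}[1]{{\textstyle\bigwedge^{#1}}}
\begin{document}
\title{\Large\sc An Elementary Proof of Green-Lazarsfeld's
Gonality Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove the gonality conjecture for every smooth curve, hence for the
generic curves treated by Aprodu and Voisin, using only Riemann-Roch, the
snake lemma, and the fact that a binary form of positive degree has a zero.
\end{abstract}

\begin{center}
{\bf 1. Introduction}
\end{center}

\noindent
For a line bundle $L$ on a smooth connected projective curve $C$ of genus
$g$, the Koszul group $K_{p,1}(C,L)$ of \cite{Gr} is the middle cohomology of
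$$
\w{p+1}H^0(L)\longrightarrow \w{p}H^0(L)\otimes H^0(L)
\longrightarrow \w{p-1}H^0(L)\otimes H^0(L^2).
$$
Write $d$ for the gonality of $C$, the least degree of a line bundle with
two independent sections. By a theorem of Green and Lazarsfeld (Appendix to
\cite{Gr}), a pencil of degree $d$ forces $K_{h^0(L)-d-1,1}(C,L)\neq 0$ when
$\deg(L)$ is large. They expected the linear syzygies to stop there:

\begin{conjecture}[{\rm Green and Lazarsfeld, \cite{GL}}]
The group $K_{h^0(L)-d,1}(C,L)$ vanishes as soon as $\deg(L)$ is large enough.
\end{conjecture}

Aprodu and Voisin \cite{AV} proved this for generic $d$-gonal curves with
$g/3+1\leq d<[(g+3)/2]$, and for generic curves of even genus. They relied on
Voisin's theorems on the syzygies of $K3$ surfaces, and on \cite{Ap}. Generic
curves of odd genus followed in \cite{Ap2}. Ein and Lazarsfeld \cite{EL} then
settled the conjecture for all complex curves, by the simplest argument we
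know of. They dualize, use Voisin's description of Koszul cycles as sections
of a twisted tautological bundle on a symmetric product of $C$, and apply the
Serre-Fujita vanishing theorem there. The effective versions for arbitrary
curves ({\em see} \cite{Ra}, \cite{NP}, \cite{LLP}) also rest on the vanishing
of higher cohomology on symmetric or cartesian products.

In this note we give a proof which stays on the curve, and needs none of these
tools. The statement is the following, over an algebraically closed field of
any characteristic.

\begin{theorem}
\label{main}
Let $C$ be any smooth connected projective curve of genus $g$ and gonality
$d$. There is an integer $n$, depending only on $g$ and $d$, such that
$K_{h^0(L)-d,1}(C,L)=0$ for every line bundle $L$ of degree at least $n$.
\end{theorem}

This contains both main theorems of \cite{AV}. Over $\mathbb C$ it is the
theorem of \cite{EL}, so our contribution is the proof. By induction, we show
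that the relevant syzygies inject under projection from {\em every} point of
$C$, hence from every effective divisor. When the divisor moves in a pencil,
these injections cannot be isomorphisms of nonzero spaces, since their
determinant would vanish somewhere. Adding a pencil to $L$ therefore lowers
the number of syzygies, until none is left.

Several ingredients are borrowed. The bundles $Q_L$ below, their relation to
Koszul cohomology, and the sequence (\ref{point}) are standard ({\em cf.}
\cite{GL}, \cite{La}, \cite{PR}). Projection of syzygies comes from
\cite{Gr2}, \cite{Eh} and \cite{Ap}. Carrying along an auxiliary twist is a
guiding idea of \cite{EL}, and the determinant argument is the familiar one
behind Hopf's lemma on bilinear maps. We have not found elsewhere the
induction which combines them. All the facts about syzygies that we use are
proved below.

\begin{center}
{\bf 2. Proof of the main result}
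\end{center}

\noindent
We begin with the usual translation into vector bundles. Let $L$ have degree
at least $2g$, so that it is globally generated and $h^0(L)=\deg(L)-g+1$. Put
$W_L=H^0(L)^*$. The dual of the evaluation map defines a vector bundle $Q_L$,
of determinant $L$:
\begin{equation}
\label{Q}
0\longrightarrow L^{-1}\longrightarrow W_L\otimes\cO_C
\longrightarrow Q_L\longrightarrow 0.
\end{equation}
For $k\geq 0$ and an effective divisor $E$, possibly zero, we set
$$
T_k(L,E):=\mathrm{Coker}\Big(\w{k}W_L\longrightarrow
H^0\big(\w{k}Q_L(E)\big)\Big).
$$
Here $\w{k}Q_L(E)$ stands for $(\w{k}Q_L)\otimes\cO_C(E)$, and the map is
induced by (\ref{Q}) and by the inclusion $\cO_C\subset\cO_C(E)$.

The first arrow of (\ref{Q}) is a nowhere vanishing section $\tau$ of
$W_L\otimes L$. Wedging with $\tau$ thus gives an exact complex, in which the
image of $\w{k}W_L\otimes\cO_C$ is $\w{k}Q_L$. Hence we have an exact sequence
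\begin{equation}
\label{wedge}
0\longrightarrow\w{k}Q_L\longrightarrow\w{k+1}W_L\otimes L
\longrightarrow\w{k+2}W_L\otimes L^2,
\end{equation}
and $T_k(L,0)$ is the middle cohomology of
$$
\w{k}W_L\longrightarrow\w{k+1}W_L\otimes H^0(L)
\longrightarrow\w{k+2}W_L\otimes H^0(L^2).
$$
A volume form identifies $\w{j}W_L$ with $\w{h^0(L)-j}H^0(L)$, and turns
wedging with $\tau$ into contraction with $\tau$, up to sign. The latter is
the Koszul differential, so
\begin{equation}
\label{koszul}
T_k(L,0)\cong K_{h^0(L)-k-1,1}(C,L).
\end{equation}
Theorem \ref{main} is therefore the case $k=d-1$, $E=0$ of the next statement.

\begin{theorem}
\label{twisted}
For $0\leq k<d$ there is an integer $n_k\geq 2g$, depending only on $g$, $d$
and $k$, such that $T_k(L,E)=0$ for all line bundles $L$ of degree at least
$n_k$ and all effective divisors $E$ with $k+\deg(E)<d$.
\end{theorem}

\noindent
{\em Proof of Theorem \ref{twisted}.} We use induction on $k$. The space
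$T_0(L,E)$ is $H^0(\cO_C(E))$ modulo the constants. It vanishes for
$\deg(E)<d$ by the definition of gonality, and we take $n_0=2g$.

Now let $k\geq 1$, put $m=n_{k-1}$, and fix an effective $E$ with
$k+\deg(E)<d$.

\bigskip\noindent
{\em Step 1.} The projection maps.

\medskip

Let $s:L'\to L$ be a homomorphism of line bundles of degree at least $2g$.
Multiplication by $s$ commutes with evaluation of sections, so its transpose
$W_L\to W_{L'}$ carries the subbundle $L^{-1}$ into $L'^{-1}$, and induces a
map $Q_L\to Q_{L'}$. Both maps are linear in $s$. Their $k$-th exterior powers
give
$$
s^*:T_k(L,E)\longrightarrow T_k(L',E).
$$
This construction is compatible with composition. In fixed bases, the entries
of the matrix of $s^*$ are homogeneous polynomials of degree $k$ in
$s\in\mathrm{Hom}(L',L)$.

\bigskip\noindent
{\em Step 2.} If $\deg(L')\geq m$ and $s\neq 0$, then $s^*$ is injective.

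\medskip

Adding the zeros of $s$ one at a time, we may assume that $s$ is the inclusion
$L'\subset L'(x)$, for a point $x\in C$. Since $(k-1)+\deg(E+x)<d$, the
induction hypothesis gives $T_{k-1}(L',E+x)=0$, whatever the point $x$ is. It
remains to apply the following lemma, proved at the end of this section.

\begin{lemma}
\label{projection}
Let $\deg(L')\geq 2g$, let $x\in C$, and let $s$ be the inclusion of $L'$ in
$L=L'(x)$. For $k\geq 1$ and $E$ effective, there is an exact sequence
$$
T_{k-1}(L',E+x)\longrightarrow T_k(L,E)
\stackrel{s^*}{\longrightarrow}T_k(L',E).
$$
\end{lemma}

\noindent
{\em Step 3.} Adding a pencil lowers the dimension.

\medskip

Choose a line bundle $A$ of degree $d$ with independent sections $u$ and $v$,
and write $t(L)=\dim T_k(L,E)$. We claim that, for $\deg(L)\geq m$,
\begin{equation}
\label{drop}
t(L\otimes A)=0\quad\mbox{or}\quad t(L\otimes A)<t(L).
\end{equation}
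Indeed, by Step 2 the map
$$
(au+bv)^*:T_k(L\otimes A,E)\longrightarrow T_k(L,E)
$$
is injective for all scalars $(a,b)\neq(0,0)$. If the two spaces had the same
dimension $t>0$, its determinant would be a form of degree $kt>0$ in $(a,b)$
with no nontrivial zero. This is impossible over an algebraically closed
field, and (\ref{drop}) follows.

To finish, put $N=2^{m+1}(m+d)$. If $L_0$ has degree $m$, then (\ref{wedge}),
twisted by $E$, gives
$$
t(L_0)\leq\dim\big(\w{k+1}W_{L_0}\big)\cdot h^0(L_0(E))\leq N.
$$
Set $n_k=m+Nd$, which is independent of $E$, and let $\deg(L)\geq n_k$. The
bundle $L_1=L\otimes A^{-N}$ has degree at least $m$, so it has an invertible
subsheaf $L_0$ of degree $m$. By Step 2, $t(L_1)\leq t(L_0)\leq N$. Applying
(\ref{drop}) $N$ times, starting from $L_1$, we obtain $t(L)=0$.
\hfill$\square$

\bigskip\noindent
{\em Proof of Lemma \ref{projection}.} The map $W_L\to W_{L'}$ is surjective,
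and its kernel is spanned by an evaluation functional $e$ at $x$. Hence
$Q_L\to Q_{L'}$ is surjective too. Comparing ranks and determinants, its
kernel is a line bundle of degree one. The image of $e$ in $H^0(Q_L)$ is a
section of this kernel. It is nonzero because $H^0(L^{-1})=0$, and it vanishes
at $x$ because $e$ spans the fibre of $L^{-1}\subset W_L\otimes\cO_C$ at $x$.
Its divisor is therefore exactly $x$, and we get an exact sequence
\begin{equation}
\label{point}
0\longrightarrow\cO_C(x)\longrightarrow Q_L\longrightarrow Q_{L'}
\longrightarrow 0,
\end{equation}
in which $e$ corresponds to the section $1$ of $\cO_C(x)$. Taking $k$-th
exterior powers, twisting by $E$ and passing to sections yields a commutative
diagram with exact rows
{\small
$$
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccc}
0&\to&\w{k-1}W_{L'}&\stackrel{e\wedge}{\longrightarrow}&\w{k}W_L
&\longrightarrow&\w{k}W_{L'}&\to&0\\[2pt]
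&&\downarrow&&\downarrow&&\downarrow&&\\[2pt]
0&\to&H^0\big(\w{k-1}Q_{L'}(E+x)\big)&\longrightarrow
&H^0\big(\w{k}Q_L(E)\big)&\longrightarrow&H^0\big(\w{k}Q_{L'}(E)\big).&&
\end{array}
$$}%
The vertical arrows are the maps defining $T_{k-1}(L',E+x)$, $T_k(L,E)$ and
$T_k(L',E)$. By the snake lemma, their cokernels form the required exact
sequence.
\hfill$\square$

\begin{center}
{\bf 3. Final remarks}
\end{center}

\begin{remark}
{\rm The earlier argument closest to ours is that of \cite{Ap}. There, a
nonzero syzygy is shown to survive projection from a {\em generic} point. This
propagates the vanishing from one line bundle to larger ones, but a first
vanishing has to be supplied, and \cite{AV} obtains it from $K3$ surfaces.
Step 3 needs no first vanishing. It requires instead injectivity for every
member of a pencil, and the divisor $E$ is there to let the induction provide
this.}
\end{remark}

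\begin{remark}
{\rm The bound we obtain is explicit but very large: $n_0=2g$, and
$n_k=m+2^{m+1}(m+d)d$ with $m=n_{k-1}$. We do not recover the linear bounds
which refine the conjecture, namely $3g$ for the generic curves of
\cite[Remark 1]{AV} (improved in \cite{FK}), or $4g-3$ and $2g+d$ for
arbitrary complex curves of genus $g\geq 2$, proved in \cite{Ra} and \cite{NP}
respectively.}
\end{remark}

\begin{remark}
{\rm The minimality of $d$ enters only in the case $k=0$, through the equality
$h^0(\cO_C(E))=1$ for effective $E$ of degree less than $d$. In Step 3, any
line bundle with two independent sections would serve as $A$, with a different
value of $n_k$.}
\end{remark}

\end{document}
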